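\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[The exact positivity exponent under the spectral gap condition]{On the exact decay rate of the positivity probability for a stationary Gaussian process with spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among all non-zero centered continuous stationary Gaussian processes on $\R$ with no spectral mass in $[-\delta,\delta]$, the supremum of the probability of staying non-negative for time $L$ is $e^{-(c_*+o(1))\delta^2L^2}$. The constant $c_*$ is the value of an extremal problem for subharmonic functions and lies between $2\pi$ and $13.39$. We also find the exact exponent of every such process whose spectral measure is compactly supported and regular. When the spectrum is a band, this exponent is an elementary function of its endpoints.
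\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{process} is a centered continuous stationary Gaussian process $f\not\equiv0$ on $\R$. Its spectral measure $\mu$ is defined by $\cE[f(0)f(t)]=\int e^{2\pi i\lambda t}\,d\mu(\lambda)$. We study
$$
p_f(L)=\cP\{f\ge0\text{ on }[0,L]\}
$$
under the gap condition $\mu([-\delta,\delta])=0$. Following \cite{KK} and \cite{FFN}, Feldheim, Feldheim, Jaye, Nazarov and Nitzan \cite{FFJNN} proved that this condition alone implies $p_f(L)\le e^{-c\delta^2L^2}$ with an unspecified absolute constant $c>0$. They also showed that $p_f(L)\ge e^{-C(\mu)L^2}$ for large $L$ if $\mu$ is compactly supported and not singular. We identify the asymptotically best constant in the first estimate and, for regular $\mu$, in the second.

Write $z=x+iy$, and call a function on $\CC$ symmetric if it is even in both $x$ and $y$. Let $\cB$ be the class of symmetric subharmonic functions $u\not\equiv-\infty$ such that
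\begin{equation}\label{class}
u(x+iy)\le u(iy)\le u(0)+|y|.
\end{equation}
Let $E=-E\subset\R\setminus\{0\}$ be a non-empty compact set that is regular for the Dirichlet problem in its complement, such as a finite union of intervals. For an even continuous function $V$ on $E$, put
$$
\psi_{E,V}(y)=\sup\{u(iy):u\in\cB,\ u\le V\text{ on }E\}.
$$
This function is even and convex. For any even convex $\psi$, put
\begin{equation}\label{J}
J_{E,V}(\psi)=\inf_v\frac1{2\pi}\iint_{\CC}\Bigl(\frac12|\nabla v|^2+v\,\psi''(y)\Bigr)dx\,dy.
\end{equation}
Here $\psi''$ is understood as a measure, and $v$ runs over the continuous compactly supported functions with $\nabla v\in L^2$, $v\ge0$ in $\CC$, and $v\ge\psi(0)-V$ on $E$. Finally, with $E_R=[-R,-1]\cup[1,R]$, let
$$
I(E,V)=J_{E,V}(\psi_{E,V}),\qquad I_*=\inf_{R>1,\ V}I(E_R,V),\qquad c_*=\pi^2I_*.
$$

\begin{theorem}\label{universal}
As $\delta L\to\infty$,
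\begin{equation}\label{main}
\sup_f p_f(L)=e^{-(c_*+o(1))\delta^2L^2},
\end{equation}
where the supremum is over all processes with $\mu([-\delta,\delta])=0$. For every $\delta>0$, one of these processes satisfies $\limsup_{L\to\infty}L^{-2}\log p_f(L)=-c_*\delta^2$. Moreover,
$$
2\pi\le c_*<13.39.
$$
\end{theorem}

Call $\mu$ \emph{regular} if its support $E$ is as above and the Bernstein--Markov inequality $\max_E|P|\le e^{o(n)}\|P\|_{L^2(\mu)}$ holds for polynomials of degree at most $n$. This is the case when $E$ is a finite union of intervals and the absolutely continuous part of $\mu$ has positive density almost everywhere on $E$; see \cite[Chapters 3 and 4]{ST}.

\begin{theorem}\label{exact}
If $\mu$ is regular with support $E$, then
\begin{equation}\label{limit}
\lim_{L\to\infty}L^{-2}\log p_f(L)=-\pi^2I(E,0).
\end{equation}
For $E=[-R,-\delta]\cup[\delta,R]$ with $0<\delta<R$, we have
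\begin{equation}\label{band}
\pi^2I(E,0)=(R+\delta)^2\Bigl[\log\frac1{\cos\alpha}+\Bigl(\frac\pi2-\alpha\Bigr)\tan\alpha\Bigr],
\qquad\alpha=\frac{\pi\delta}{R+\delta}.
\end{equation}
\end{theorem}

Under mild assumptions, an exponent is known to exist when $\mu$ has a positive finite density at the origin \cite{FFM}, and exact logarithmic asymptotics are known when $\mu$ has a singularity there \cite{FFMu}. For a gap, the earlier results we know of, including the bounds for undercrowding of zeros in \cite{FFP}, give only the order $L^2$. We have not found a closed form for $c_*$, and we do not treat processes on $\mathbb Z$.

Our proof uses the main construction of \cite{FFJNN} to discard high frequencies. The class $\cB$ is a continuous analogue of the class by which Bergweiler and Eremenko \cite{BE} described the limiting zero distributions of polynomials with positive coefficients. The link between determinants and energy follows Berman and Boucksom \cite{BB}. The step that lets us handle an arbitrary spectral measure is the construction of an effective weight $V$ from the Cauchy transform of the conditioned process.

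\section{Basic facts about Gaussian processes and subharmonic functions}\label{basic}

Replacing $f$ by $t\mapsto f(\frac L2+\frac t{2\pi})$, we work from now on with the interval $[-T,T]$, $T=\pi L$, and the spectral representation
$$
f(t)=\int e^{i\lambda t}\,dZ(\lambda),\qquad
\cE\Bigl|\int F\,dZ\Bigr|^2=\int|F|^2\,d\mu=:\|F\|_\mu^2.
$$
In Theorem \ref{universal} we also rescale to $\delta=1$. We write $\wh g(z)=\int g(t)e^{izt}\,dt$, so that $\int fg=\int\wh g\,dZ$. The parameter $T$ is always large. The constants $c,C>0$ and the rates in $o(\cdot)$ may depend on everything that was fixed before $T$.

Let $\cE_A$ denote expectation conditioned on an event $A$. For a standard Gaussian $X$, Jensen's inequality gives $\exp(\frac14(\cE_A|X|)^2)\le\sqrt2/\cP(A)$. Hence, for every real or complex centered Gaussian $X$,
\begin{equation}\label{cond}
\cE_A|X|\le C_BT\,(\cE|X|^2)^{1/2}\qquad\text{if }\cP(A)\ge e^{-BT^2}.
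\end{equation}
If $h(t)=\int e^{i\lambda t}k(\lambda)\,d\mu(\lambda)$ is real and $\|k\|_\mu\le1$, the Cameron--Martin formula gives
\begin{equation}\label{CM}
\cP\{f-h\in S\}\ge e^{-1/2}\,\cP\{f\in S\}\qquad\text{for measurable }S=-S.
\end{equation}

Our references for potential theory are \cite{H1} and \cite{Ra}. A sequence of subharmonic functions in a domain that is locally bounded above has a subsequence $u_j$ tending either to $u\equiv-\infty$ locally uniformly, or to a subharmonic $u$ in $L^1_{\rm loc}$. For every continuous $H$ on a compact set $\Gamma$, we then have Hartogs' lemma
\begin{equation}\label{hartogs}
\limsup_j\max_\Gamma(u_j+H)\le\max_\Gamma(u+H).
\end{equation}
We use Dini's lemma in the following form: upper semicontinuous functions that decrease to a negative limit on a compact set are eventually negative there. For a weight $\varphi$ on $\CC$, put
$$
\|F\|_\varphi^2=\iint|F|^2e^{-2T\varphi}\,dx\,dy.
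$$
H\"ormander's theorem \cite[Section 4.4]{H2} says that if $\varphi$ is subharmonic with $\Delta\varphi\ge c>0$, then $\bar\partial\xi=\eta$ has a solution with $\|\xi\|_\varphi\le CT^{-1/2}\|\eta\|_\varphi$.

Now fix $E$ and $V$. If the members of a family of subharmonic functions, locally bounded above, are at most $V$ on $E$, then so is the upper regularization of their supremum. Indeed, regularization changes the supremum only on a polar set, and $E$ is non-thin at each of its points.

For $u\in\cB$, the function $u(iy)=\sup_xu(x+iy)$ is convex and $1$-Lipschitz. Suppose also that $u\le V$ on $E\subset(-\rho,\rho)$. The two-constants theorem in $\{|z|<\rho\}\setminus E$ gives $u(0)\le c\max V+(1-c)(u(0)+\rho)$, so $u(0)\le C$. Thus there is a largest function $u_{E,V}\in\cB$ that is at most $V$ on $E$, and $\psi_{E,V}(y)=u_{E,V}(iy)$.

Let $\psi=\psi_0+\theta y^2$, where $\psi_0$ is even, convex and $1$-Lipschitz, and $0\le\theta\le1$. If $\theta>0$, we call $\psi$ a \emph{profile}. We also regard $\psi$ as a function of $z$. Directly from \eqref{J},
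\begin{equation}\label{theta}
J_{E,V}(\psi_0+\theta y^2)\downarrow J_{E,V}(\psi_0)\quad\text{as }\theta\downarrow0.
\end{equation}
Let $u=u[\psi]$ be the largest subharmonic function that is at most $\psi$ in $\CC$ and at most $V$ on $E$. Its radial mollifications $u_r$ decrease to $u$. By Dini's lemma, $u_r-\eps$ obeys both constraints for small $r$, so $u_r-\eps\le u\le u_r$. Hence $u$ is continuous. Poisson modification in small disks shows that $\Delta u$ is carried by the set where one of the constraints is an equality.

If $\psi$ is a profile, then $v=\psi-u[\psi]$ has compact support. To see this, compare $u[\psi]$ with $\psi-v_0$, where $v_0\ge0$ is a wide smooth bump with $v_0\ge\psi(0)-V$ on $E$ and $\Delta v_0\le2\theta$. Moreover, $v$ is a minimizer in \eqref{J}. Its gradient is in $L^2$ because $u$ is subharmonic and locally bounded, and for any competitor $\wt v$ the integral in \eqref{J} exceeds that for $v$ by at least
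\begin{equation}\label{minimal}
\iint\bigl(\nabla v\cdot\nabla(\wt v-v)+(\wt v-v)\psi''\bigr)=\int(\wt v-v)\,\Delta u\ge0.
\end{equation}

\section{The idea of the proof}

Suppose that $g\ge0$ lives on $[-T,T]$ and $\|\wh g\|_\mu\le1$. On the positivity event, $\int|f|g=\int fg$ is typically at most $CT$, so $f$ must be small wherever $g$ is large. For even $g$, the function $T^{-1}\log|\wh g|$ belongs to $\cB$. Conversely, every function of $\cB$ comes approximately from some $g$. Therefore, if $d\mu=e^{-2TV}dx$ on $E$, there is an essentially largest $g$. We call it $W$; its logarithm is a Legendre transform of $T\psi_{E,V}$.

By duality, the Cameron--Martin unit ball contains a function that is essentially at least $1/W$. Thus positivity costs as much as the symmetric event $|f|\le1/W$. The probability of that event is governed by a determinant, whose logarithm is about $T^2I(E,V)$.

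An arbitrary $\mu$ comes with no weight $V$, and it may depend on $T$. We recover a weight from the size of $\int(z-\lambda)^{-1}dZ(\lambda)$ on the positivity event. Cauchy's formula shows that this weight forces $f$ to be small. A second identity shows that such smallness is at least as costly for $\mu$ as for $e^{-2TV}dx$.

\section{The main lemmas}

Fix a profile $\psi=\psi_0+\theta y^2$, and put
$$
W(t)=\min_y e^{T\psi(y)+y^2+ty},\qquad W_0(s)=\inf_y e^{T\psi_0(y)+sy}.
$$
Both functions are even and log-concave, so they are non-increasing on $[0,\infty)$. The minimizer $y_t$ in the definition of $W$ equals $(\log W)'(t)$. The number $s=t+2(\theta T+1)y_t$ belongs to $-T\partial\psi_0(y_t)$. Hence $|s|\le T$, the points $y_t$ are bounded for $|t|\le2T$, and
\begin{equation}\label{W1}
W(t)=W_0(s)\exp\Bigl(-\frac{(t-s)^2}{4\theta T+4}\Bigr).
\end{equation}
From this and the definition of $W$,
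\begin{equation}\label{W2}
W(t)\le\exp\Bigl(T\psi(0)-\frac{(|t|-T)_+^2}{8\theta T}\Bigr),\qquad
W\ge e^{T\psi(0)-1}\text{ on }[-1,1].
\end{equation}

Let $\cH_\psi$ be the Hilbert space of entire functions with $\|F\|_\psi<\infty$. Averaging $\log|F|$ over a disk of radius $1/T$ and using Jensen's inequality, we get
\begin{equation}\label{point}
|F(z)|\le CTe^{T\psi(y)}\|F\|_\psi.
\end{equation}
Fourier inversion along the line $y=y_t$ then gives
\begin{equation}\label{inverse}
F(z)e^{-z^2}=\wh{g_F}(z),\qquad|g_F|\le CT\|F\|_\psi W.
\end{equation}
The function $g_F$ is real if $F=F^\#$, where $F^\#(z)=\overline{F(-\bar z)}$.

For a compactly supported measure $\mu$ on $\CC$, let $\gamma_0\ge\gamma_1\ge\dots$ be the eigenvalues of the form $\|F\|_\mu^2$ on $\cH_\psi$, and put
$$
D(\psi,\mu)=\frac12\sum_k\log(1+\gamma_k).
$$
Say that $(\psi,\mu)$ has \emph{size} $M\ge1$ if $\mu$ has mass at most $e^{2MT}$ and lives in a fixed disk $|z|\le\rho$ with $\psi(2\rho+1)\le M$. If $F$ vanishes to order $k$ at $0$, the mean value inequality and Schwarz's lemma give $|F|\le2^{-k}e^{MT}\|F\|_\psi$ in that disk. By the minimax principle,
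\begin{equation}\label{eigen}
\gamma_k\le4^{-k}e^{4MT},\qquad\sum_{k\ge N}\gamma_k\le2e^{-3MT/2}\quad\text{for }N=\lceil4MT\rceil.
\end{equation}
The same principle gives a \emph{comparison rule}. If two pairs have size $M$, $\cH_{\psi_1}\subset\cH_{\psi_2}$, and
$$
1+\frac{\|F\|_{\mu_1}^2}{\|F\|_{\psi_1}^2}\le e^{2\eps T}\Bigl(1+\frac{\|F\|_{\mu_2}^2}{\|F\|_{\psi_2}^2}\Bigr)
\quad\text{for all }F\in\cH_{\psi_1}\setminus\{0\},
$$
then $D(\psi_1,\mu_1)\le D(\psi_2,\mu_2)+\eps TN+1$.

\begin{lemma}\label{ball}
Let $f$ have spectral measure $\mu$, possibly depending on $T$, and let $(\psi,\mu)$ have size $M$. For fixed $0<\eps\le\frac12$,
\begin{align*}
\log\cP\Bigl\{\int_\R|f|W\le e^{\eps T}\Bigr\}&\le-D(\psi,\mu)+4M\eps T^2+o(T^2),\\
\log\cP\Bigl\{\max_{[-T,T]}|f|W\le e^{-\eps T}\Bigr\}&\ge-D(\psi,\mu)-4M\eps T^2-o(T^2).
\end{align*}
\end{lemma}

\begin{proof}
Choose orthonormal eigenbases $F_k^\pm$ for the measures $e^{\pm2\lambda^2}\mu$, consisting of $\#$-invariant functions. For either sign, the variables $X_k^\pm=\int F_k^\pm e^{\pm\lambda^2}dZ$ are independent real Gaussians with variances between $c\gamma_k$ and $C\gamma_k$.

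By \eqref{inverse}, the first event implies $|X_k^-|\le CTe^{\eps T}$ for every $k$. Each of these inequalities has probability at most $CTe^{\eps T}(1+\gamma_k)^{-1/2}$. Multiplying over $k<N$ gives the first bound.

For the second, let $e_t(z)=e^{izt-z^2}$ with $|t|\le T$. Then
$$
\|e_t\|_\psi^2=C\int e^{-2(T\psi(y)-y^2+ty)}\,dy\le CW(t)^{-2},
$$
because $T\psi(y)-y^2+ty$ has second derivative at least $1$ and attains its minimum at a bounded point. Expanding $e_t$ in the basis $F_k^+$ in the identity $f(t)=\int e_te^{\lambda^2}dZ$, we obtain
$$
|f(t)|^2W(t)^2\le C\sum_k(X_k^+)^2.
$$
It is thus enough to have $\sum_k(X_k^+)^2\le2r^2$ with $r=ce^{-\eps T}$. By \eqref{eigen}, the terms with $k\ge N$ sum to at most $r^2$ with probability at least $\frac12$. For $k<N$, we have $(X_k^+)^2\le r^2/N$ with probability at least $crN^{-1/2}(1+\gamma_k)^{-1/2}$. Independence finishes the proof.
\end{proof}

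Say that symmetric measures $\mu_T$ on $E$ are \emph{of type} $(E,V)$ if $\int e^{2TV}d\mu_T\le C$ and $\max_E|P|e^{-TV}\le e^{o(T)}\|P\|_{\mu_T}$ for polynomials of degree $O(T)$. We need two examples. A fixed regular measure is of type $(E,0)$. On $E=E_R$, the measures
$$
d\mu_T^V=e^{-2TV}dx
$$
are of type $(E,V)$, by the inequality $\max_Q|P|\le(\deg P+1)|Q|^{-1/2}\|P\|_{L^2(Q)}$ on intervals $Q$ of length $1/T$.

Let $E\subset[-\rho,\rho]$, and let $F$ be entire with $|F|\le e^{CT}$ for $|z|\le2\rho$. Approximating $F$ by a Taylor polynomial of degree $O(T)$, we see that for measures of type $(E,V)$ and every fixed $K$,
\begin{equation}\label{BM}
\max_E|F|e^{-TV}\le e^{o(T)}\bigl(\|F\|_{\mu_T}+e^{-KT}\bigr).
\end{equation}
The next lemma is a version for $\cH_\psi$ of the volume asymptotics in \cite{BB}.

\begin{lemma}\label{det}
If $\mu_T$ is of type $(E,V)$, then $T^{-2}D(\psi,\mu_T)\to J_{E,V}(\psi)$.
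\end{lemma}

\begin{proof}
Let $u=u[\psi]$ and $v=\psi-u$. We claim that, uniformly in $F$,
\begin{equation}\label{norms}
\|F\|_u^2=e^{o(T)}\bigl(\|F\|_\psi^2+\|F\|_{\mu_T}^2\bigr).
\end{equation}
In one direction, $\|F\|_\psi\le\|F\|_u$, and the mean value inequality gives $|F|\le e^{TV+o(T)}\|F\|_u$ on $E$. In the other, suppose that $\|F\|_\psi,\|F\|_{\mu_T}\le1$. By \eqref{point}, \eqref{BM} and the maximality of $u$, we have $T^{-1}\log|F|\le u+o(1)$. Since $u=\psi$ outside a compact set, \eqref{norms} follows.

Let $\psi_r,v_r$ be mollifications of $\psi,v$ at scale $r$. They converge uniformly as $r\to0$. For $0\le s\le1$, put
$$
\varphi_s=\psi_r-sv_r,\qquad dm_s=(e^{-2T\varphi_s}-e^{-2T\psi_r})\,dx\,dy.
$$
Note that $\Delta\varphi_s\ge2\theta(1-s)$. By \eqref{norms} and the comparison rule,
$$
\lim_{r\to0}\limsup_{T\to\infty}T^{-2}|D(\psi,\mu_T)-D(\psi_r,m_1)|=0.
$$
The formula for the derivative of a determinant gives
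$$
\frac d{ds}D(\psi_r,m_s)=T\iint v_r\beta_s,\qquad
\beta_s=e^{-2T\varphi_s}\sum_k|F_k|^2=e^{-2T\varphi_s}\sup_{\|F\|_{\varphi_s}\le1}|F|^2,
$$
where $F_k$ is an orthonormal basis of entire functions for $\|\cdot\|_{\varphi_s}$.

We recall the standard asymptotics of $\beta_s$. Write $\varphi_s(z+\zeta)=\operatorname{Re}p(\zeta)+a|\zeta|^2+O(|\zeta|^3)$, where $p$ is a quadratic polynomial and $4a=\Delta\varphi_s(z)$. The mean value inequality for $|Fe^{-Tp}|^2$ on $|\zeta|\le T^{-1/2}$ gives $\beta_s\le CT$ on the support of $v_r$. For $s<1$, the same inequality on $|\zeta|\le T^{-2/5}$ with the weight $e^{-2Ta|\zeta|^2}$ gives $\beta_s(z)\le(2a/\pi+o(1))T$. This bound is attained asymptotically: cut off $e^{Tp}$ smoothly at that scale and make it entire by H\"ormander's theorem. The correction has norm at most $\exp(-cT^{1/5})$ and is holomorphic in a disk of radius $cT^{-2/5}$ about $z$, so it is negligible at $z$ too.

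Thus $\beta_s/T\to\Delta\varphi_s/2\pi$ boundedly, and
$$
T^{-2}D(\psi_r,m_1)\to\frac1{2\pi}\int_0^1\!\!\iint v_r(\psi_r''-s\Delta v_r)\,ds
=\frac1{2\pi}\iint\Bigl(\frac12|\nabla v_r|^2+v_r\psi_r''\Bigr).
$$
It remains to let $r\to0$ and recall that $v$ is a minimizer in \eqref{J}.
\end{proof}

We now realize functions of $\cB$ by almost positive kernels. The maximum over small shifts used in the proof is borrowed from \cite{BE}.

\begin{lemma}\label{kernel}
Let $u\in\cB$ and $\psi(y)=u(iy)+\theta y^2$ with $0<\theta\le1$. Let $\Gamma$ be a compact set disjoint from the imaginary axis, and let $H$ be continuous on $\Gamma$ with $H>u+y^2$. For large $T$, there is a real function $g$ such that
$$
g\ge W\text{ on }[-2T,2T],\qquad|g|\le T^4W\text{ on }\R,\qquad|\wh g|\le e^{TH}\text{ on }\Gamma.
$$
\end{lemma}

\begin{proof}
Put $\varphi(z)=\max_{s\in[-r,r]}u(z+s)+\theta y^2$. Then $\Delta\varphi\ge2\theta$, $\varphi\le\psi$, and $\varphi=\psi$ for $|x|\le r$. By upper semicontinuity, we can fix $r>0$ so small that $|x|>2r$ on $\Gamma$, and $\varphi(\zeta)\le H(z)$ whenever $z\in\Gamma$ and $|\zeta-z|\le r$. The function
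$$
\Phi(z)=e^{-(\theta T-1)z^2}\sum_{k\in\mathbb Z,\ |k|\le T}W_0(k)e^{ikz}
$$
satisfies
\begin{equation}\label{Phi}
|\Phi(z)|\le(2T+1)\exp\bigl(T\psi(y)-y^2-(\theta T-1)x^2\bigr),
\end{equation}
and
$$
g_\Phi(t)=(4\pi\theta T)^{-1/2}\sum_{|k|\le T}W_0(k)e^{-(t-k)^2/(4\theta T)}.
$$
Keep only the term whose index is the number $s$ of \eqref{W1} rounded towards $0$. This gives $g_\Phi\ge cT^{-1/2}W$ on $[-2T,2T]$.

Let $\chi(x)$ be an even smooth cutoff equal to $1$ for $|x|\le r/2$ and to $0$ for $|x|\ge r$. By \eqref{Phi}, both $\|(1-\chi)\Phi\|_\psi$ and $\|\Phi\bar\partial\chi\|_\varphi$ are at most $e^{-cT}$. Solve $\bar\partial\xi=\Phi\bar\partial\chi$ with $\|\xi\|_\psi\le\|\xi\|_\varphi\le e^{-cT}$. Averaging $\xi$ with $\xi^\#$, we may assume that $\xi=\xi^\#$.

The function $G=\chi\Phi-\xi$ is entire, $\|G-\Phi\|_\psi\le2e^{-cT}$, and $\|G\|_\psi\le CT$. By \eqref{inverse}, $g=Tg_G$ has the first two properties. Within distance $r$ of $\Gamma$ we have $G=-\xi$, so the mean value inequality gives $|G|\le Ce^{-cT}e^{TH}$ on $\Gamma$. This implies the third.
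\end{proof}

\begin{lemma}\label{small}
Fix $B,M_0\ge0$, $\tau\in(0,1)$, and $0<\theta\le\theta_0:=\tau^2/(16M_0+48)$. Let $u$ and $g$ be as in Lemma \ref{kernel}, with $u(0)\le M_0+1$. Suppose that $f$ has variance at most $1$, that $\cP(A)\ge e^{-BT^2}$, and that the negative part of $f$ satisfies $\cE_Af_-(t)\le e^{-(M_0+2)T}$ for $|t|\le(1+\tau)T$. Then, for large $T$,
$$
\cE_A\int|f|W\le\cE_A\Bigl|\int\wh g\,dZ\Bigr|+1.
$$
\end{lemma}

\begin{proof}
The difference $|f|W-fg$ is at most $2T^4Wf_-$ for $|t|\le(1+\tau)T$, and at most $2T^4W|f|$ elsewhere. By \eqref{W2}, the integrals of $W$ over these two sets are at most $4Te^{(M_0+1)T}$ and $e^{-T}$. Use the hypothesis on the first set and \eqref{cond} on the second.
\end{proof}

\section{The Cauchy transform and the upper bound in Theorem \ref{universal}}

Fix $\tau\in(0,1)$. Take any sequence $T\to\infty$ and any processes $f=f_T$ with $\mu([-1,1])=0$. Let
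$$
A=\{f(t)\ge0\text{ for }|t|\le(1+2\tau)T\}.
$$
Since $\tau$ is arbitrary, the upper bound in \eqref{main} will follow from
\begin{equation}\label{goal}
\limsup T^{-2}\log\cP(A)\le-I_*.
\end{equation}
Passing to a subsequence, we may assume that the upper limit is a finite limit. Then $\cP(A)\ge e^{-BT^2}$ for some fixed $B$, and we are free to pass to further subsequences.

\subsection*{Step 1: Removing the high frequencies}
We use the following fact, which is established in the proof of \cite[Lemma 1]{FFJNN}. We have only rescaled it; the set $\Lambda$ appears there as $\{m+3N,\dots,m+4N\}$.

\begin{quote}\itshape
There are absolute constants $n_0,c_0>0$ with this property. Let $\mu_a$ be a spectral measure on $\{a<|\lambda|\le2a\}$ and let $n\ge n_0$. Then there are a probability measure $\nu_a$ on $[0,2n/a]$ and a set $\Lambda$ of at least $n/23$ points, each of $\nu_a$-mass at least $1/n$, such that $\|\wh\nu_a\|_{\mu_a}\le e^{-c_0n}\sigma_a$. Here $\sigma_a^2$ is the least eigenvalue of the matrix $(\wh\mu_a(s-t))_{s,t\in\Lambda}$.
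\end{quote}

Apply this to the restrictions $\mu_a$ of $\mu$ for $a=1,2,4,\dots$, with $n=n_a=\lfloor\tau T\sqrt a/8\rfloor$. Let $\nu$ be the convolution of all the $\nu_a$ and their reflections. It is a symmetric probability measure on $[-\tau T,\tau T]$, and $f*\nu$ has spectral measure $\wt\mu=|\wh\nu|^2\mu$. Put
$$
h=\inf_{|t|\le1}\cE_A(f*\nu)(t),\qquad\eta_a=\exp\bigl(-23(BT^2+1)/n_a\bigr).
$$
The covariance matrix of $f$ on any shift of $\Lambda$ is at least $\sigma_a^2$ times the identity. If $\sigma_a>0$, the bound on the Gaussian density gives
$$
\cP\Bigl\{\max_{s+\Lambda}|f|\le\eta_a\sigma_a\Bigr\}\le\eta_a^{n_a/23}\le\cP(A)/e.
$$
Since $\nu$ is an average of shifts of $\nu_a$, it follows that $h\ge\eta_a\sigma_a/(2n_a)$. Consequently,
$$
\wt\mu\{a<|\lambda|\le2a\}^{1/2}\le2n_ae^{-c_0n_a}h/\eta_a\le h\,e^{T(M_0-c\sqrt a)},
$$
where $M_0,c>0$ depend only on $B$ and $\tau$. In particular $h>0$. Otherwise $f*\nu=0$, so on $A$ the process $f$ would vanish on the support of $\nu$, which has probability zero.

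Multiply $f$ by a constant so that $h=e^{-M_0T}$. Fix a power of two $R>1$ with $c\sqrt R\ge M_0+4$, and put $E=E_R$. The part of $f*\nu$ with frequencies outside $E$ has standard deviation at most $e^{-(M_0+3)T}$. Let $f_1(t)=\int_Ee^{i\lambda t}dZ$ be the remaining part and $\mu_1$ its spectral measure. Then $\mu_1(E)\le1$, and \eqref{cond} gives
\begin{equation}\label{reduced}
\begin{aligned}
\cE_A|f_1(t)|&\ge\tfrac12e^{-M_0T}&&\text{for }|t|\le1,\\
\cE_A(f_1)_-(t)&\le e^{-(M_0+2)T}&&\text{for }|t|\le(1+\tau)T.
\end{aligned}
\end{equation}
The law of $f_1$ given $A$ is invariant under $t\mapsto-t$.

\subsection*{Step 2: The extremal function}
For $z\notin E$, put
$$
Y(z)=\int_E\frac{dZ(\lambda)}{z-\lambda},\qquad w_T(z)=\frac1T\log\cE_A|Y(z)|.
$$
The logarithm of the norm of a holomorphic Banach-valued function is subharmonic, so $w_T$ is subharmonic. It is symmetric, because $f_1$ is real and conditionally reversible. By \eqref{cond}, $\cE_A|Y(z)|\le CT/\operatorname{dist}(z,E)$. Passing to a subsequence, we get a symmetric limit $w\le0$ in $\CC\setminus E$, possibly $w\equiv-\infty$.

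Let $\cS$ be the class of subharmonic functions $u$ on $\CC$ with
$$
\limsup_{z\to E,\ z\notin E}\bigl(u(z)+w(z)\bigr)\le0.
$$
Note that $|y|\in\cS\cap\cB$. We claim that if $u\in\cS\cap\cB$, $u(0)\le M_0+1$, and $0<\theta\le\theta_0$, then the function $W$ of the profile $u(iy)+\theta y^2$ satisfies
\begin{equation}\label{key}
\cE_A\int|f_1|W\le e^{o(T)}.
\end{equation}
Indeed, given $\eps>0$, choose a contour $\Gamma$ around the two intervals of $E$, so close to them that $u+y^2+w<\eps$ on $\Gamma$. By Dini's lemma, there is a continuous $H>u+y^2$ on $\Gamma$ with $H+w<\eps$. Take $g$ from Lemma \ref{kernel}. Cauchy's formula and \eqref{hartogs} give
$$
\cE_A\Bigl|\int\wh g\,dZ\Bigr|=\frac1{2\pi}\cE_A\Bigl|\oint_\Gamma\wh g\,Y\,dz\Bigr|
\le C\max_\Gamma e^{T(H+w_T)}\le Ce^{\eps T}.
$$
Now \eqref{key} follows from Lemma \ref{small}.

Comparing \eqref{key} with the lower bounds in \eqref{W2} and \eqref{reduced}, we get $u(0)\le M_0$. Since we may subtract positive constants from $u$, this holds for every $u\in\cS\cap\cB$. In particular, $w\not\equiv-\infty$.

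Let $\Omega=\{|z|<2R\}\setminus E$, and let $\omega$ be the harmonic measure of the circle $|z|=2R$ in $\Omega$. By the maximum principle, $u\in\cS$ if and only if
\begin{equation}\label{omega}
u+w\le\omega\max_{|z|=2R}u_+\quad\text{in }\Omega.
\end{equation}
It is enough to check such an inequality almost everywhere, as its left side is subharmonic. Hence $\cS$ is closed under regularized suprema of families that are locally bounded above. So $\cS\cap\cB$ has a largest element $u^\star$. Put $\psi^\star(y)=u^\star(iy)$. Then $|y|\le u^\star\le M_0+|y|$.

We also need the implication
\begin{equation}\label{hered}
u\text{ subharmonic},\quad u\le u^\star\text{ on }E\quad\Longrightarrow\quad u\in\cS.
\end{equation}
Since $\Omega$ is regular, the least harmonic majorant $h^\star$ of $u^\star$ in $\Omega$ is the Poisson integral of its boundary values. Therefore $u\le h^\star+C\omega$. By \eqref{omega}, $C\omega-w$ is a superharmonic majorant of $u^\star$, so $h^\star\le C\omega-w$. Together these prove \eqref{hered}.

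\subsection*{Step 3: Choosing the weight}
Fix $\eps\in(0,1)$. Take even continuous functions $V_k>u^\star$ decreasing to $u^\star$ on $E$. The functions $u_{E,V_k}\ge u^\star$ decrease to a function of $\cB$ that equals $u^\star$ on $E$. By \eqref{hered} and maximality, that function is $u^\star$. Thus $\psi_{E,V_k}\downarrow\psi^\star$ locally uniformly. The convergence is uniform on $\R$, because $\psi_{E,V_k}(y)-y$ and $\psi^\star(y)-y$ are non-negative and non-increasing on $[0,\infty)$. We fix $V=V_k$ with
\begin{equation}\label{V}
V>u^\star\ge0\text{ on }E,\qquad\psi_{E,V}\le\psi^\star+\eps.
\end{equation}

Let $u_\theta$ be the largest function of $\cS$ that is at most $\psi^\star+\theta y^2$. It is symmetric. As $\theta\downarrow0$, it decreases to a function of $\cS$ lying between $u^\star$ and $\psi^\star$. That function belongs to $\cB$, so it is $u^\star$. By Dini's lemma, we can fix $0<\theta\le\theta_0$ with $u_\theta<V$ on $E$. For the rest of the section, $W$ corresponds to the profile $\psi=\psi^\star+\theta y^2$.

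\subsection*{Step 4: Comparing the determinants}
We claim that, for large $T$ and all $F\in\cH_\psi$,
\begin{equation}\label{claim}
\|F\|_\psi\le1,\quad\|F\|_{\mu_1}\le1\quad\Longrightarrow\quad|F|\le e^{TV}\text{ on }E.
\end{equation}
Let $g=g_F$. The identity $\frac{e^{izs}-e^{i\lambda s}}{z-\lambda}=i\int_0^se^{iz(s-t)}e^{i\lambda t}\,dt$ yields
$$
\wh g(z)Y(z)=\int_E\frac{\wh g(\lambda)}{z-\lambda}\,dZ(\lambda)+i\int_\R g(s)\int_0^sf_1(t)e^{iz(s-t)}\,dt\,ds.
$$
We estimate the right side in the norm $\cE_A|\cdot|$ for $|y|\le1$, $z\notin E$. By \eqref{cond}, the first term is at most $CT/\operatorname{dist}(z,E)$. In the second term, $|g(s)|\le CTW(s)\le CTW(t)$, because $|t|\le|s|$. By \eqref{key}, the range $|s|\le2T$ therefore contributes at most $e^{2T|y|+o(T)}$. For $|s|>2T$, \eqref{W2} and $\theta\le\theta_0$ give $W(s)\le e^{-2|s|}$, so this range contributes $o(1)$ by \eqref{cond}. Since $\wh g=Fe^{-z^2}$, we conclude that
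\begin{equation}\label{product}
T^{-1}\log|F|+w_T\le2|y|+o(1)
\end{equation}
locally uniformly in $\{|y|<1\}\setminus E$.

Suppose that \eqref{claim} fails for a sequence $F_T$. By \eqref{point}, a subsequence of $T^{-1}\log|F_T|$ converges to a subharmonic function $u\le\psi$, and $\max_E(u-V)\ge0$ by \eqref{hartogs}. However, \eqref{product} gives $u+w\le2|y|$ near $E$. So $u\in\cS$, and $u\le u_\theta<V$ on $E$. This contradiction proves \eqref{claim}.

It follows that $\|F\|_{\mu_T^V}^2\le2R(\|F\|_\psi^2+\|F\|_{\mu_1}^2)$ for all $F$. The pairs below have a common size $M$ that depends only on $M_0$ and $R$, and not on $\eps$. We obtain
\begin{align*}
-\log\cP(A)&\ge D(\psi,\mu_1)-o(T^2)\ge D(\psi,\mu_T^V)-o(T^2)\\
&\ge D(\psi_{E,V}+\theta y^2,\mu_T^V)-4M\eps T^2-o(T^2)\\
&\ge\bigl(I(E,V)-4M\eps-o(1)\bigr)T^2.
\end{align*}
The first inequality comes from \eqref{key}, Markov's inequality and Lemma \ref{ball}. The next two use the comparison rule and \eqref{V}. The last uses Lemma \ref{det} and \eqref{theta}. Since $I(E,V)\ge I_*$ and $\eps$ is arbitrary, \eqref{goal} is proved.

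\section{The sharpness of the bound}

\begin{lemma}\label{lower}
Let $\mu_T$ be of type $(E,V)$, and let $\mu_0$ be a fixed finitely supported symmetric measure, possibly zero. If $f$ has spectral measure $\mu_0+\mu_T$, then
$$
\cP\{f>0\text{ on }[-T,T]\}\ge e^{-(I(E,V)+o(1))T^2}.
$$
\end{lemma}

\begin{proof}
Let $W$ correspond to the profile $\psi=\psi_{E,V}+\theta y^2$. We first show that, uniformly over probability measures $\nu$ on $[-T,T]$,
\begin{equation}\label{dual}
\int W^{-1}\,d\nu\le e^{o(T)}\|\wh\nu\|_{\mu_T}.
\end{equation}
Symmetrizing $\nu$ preserves the left side and does not increase the right side, so let $\nu$ be symmetric. Then $T^{-1}\log|\wh\nu|\in\cB$. By \eqref{BM} and the definition of $\psi_{E,V}$,
$$
\wh\nu(iy)\le e^{T\psi(y)+o(T)}\bigl(\|\wh\nu\|_{\mu_T}+e^{-KT}\bigr)\quad\text{for all }y.
$$
Take $K=\psi(0)+1$. The case $y=0$ then shows that the term $e^{-KT}$ can be dropped. Since the points $y_t$ are bounded, $W(t)^{-1}\le Ce^{-T\psi(y_k)-ty_k}$ for $t\in[k,k+1]\cap[-T,T]$. Hence
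$$
\int_{[k,k+1]}W^{-1}\,d\nu\le Ce^{-T\psi(y_k)}\wh\nu(iy_k)\le e^{o(T)}\|\wh\nu\|_{\mu_T}.
$$
Summing over $k$ proves \eqref{dual}.

Thus the closed convex hull of the functions $\lambda\mapsto W(t)e^{i\lambda t}$, $|t|\le T$, lies at distance at least $e^{-o(T)}$ from $0$ in $L^2(\mu_0+\mu_T)$. Pair $e^{i\lambda t}$ with the normalized nearest point of this hull. The result is a real function $h$ as in \eqref{CM}, with $hW\ge e^{-o(T)}$ on $[-T,T]$. For every $\eps>0$ and large $T$,
\begin{align*}
\cP\{f>0\text{ on }[-T,T]\}&\ge\cP\{|f-h|<h\text{ on }[-T,T]\}\\
&\ge e^{-1/2}\,\cP\Bigl\{\max_{[-T,T]}|f|W\le e^{-\eps T}\Bigr\}.
\end{align*}
Adding $\mu_0$ is a perturbation of fixed rank, so by interlacing and \eqref{eigen} it changes $D(\psi,\mu_T)$ by $O(T)$. Apply Lemmas \ref{ball} and \ref{det}, then let $\eps\to0$, and finally let $\theta\to0$ using \eqref{theta}.
\end{proof}

Applied to the measures $\mu_T^V$ on $E_R$, Lemma \ref{lower} gives the lower bound in \eqref{main}.

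We next build a single process attaining the constant. Choose $R_k,V_k$ with $I(E_{R_k},V_k)<I_*+1/k$. Adding a constant to $V_k$ does not change $I$, so assume $V_k\ge1$. Start with $\mu^{(0)}=0$, and suppose that a finitely supported $\mu^{(k-1)}$ has been chosen. For large $T=T_k\ge k$, the process with spectral measure $\mu^{(k-1)}+\mu_T^{V_k}$ satisfies
\begin{equation}\label{single}
\cP\{f>0\text{ on }[-T_k,T_k]\}>e^{-(I_*+1/k)T_k^2},
\end{equation}
and $\int(1+\lambda^2)\,d\mu_T^{V_k}$ is as small as we wish. Strict positivity defines an open set in $C[-T_k,T_k]$. So \eqref{single} survives if we replace $\mu_T^{V_k}$ by a weakly close, finitely supported, symmetric measure on $E_{R_k}\setminus\{\pm1\}$. This defines $\mu^{(k)}$. For the same reason, \eqref{single} survives the addition of any spectral measure whose integral of $1+\lambda^2$ is small enough. If $T_k$ grows fast enough, $\lim_k\mu^{(k)}$ is therefore a finite measure with finite second moment, and its process satisfies \eqref{single} for every $k$.

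Finally, we prove \eqref{limit}. The lower bound is Lemma \ref{lower} with $\mu_T=\mu$. For the upper bound, normalize $\mu(\R)=1$ and let $A=\{f(t)\ge0\text{ for }|t|\le(1+\tau)T\}$. We need only consider those $T$ for which $\cP(A)\ge e^{-BT^2}$, where $B=I(E,0)$. Apply Lemmas \ref{kernel} and \ref{small} with $u=u_{E,0}$, $M_0=u(0)$, $\theta=\theta_0$, $\Gamma=E$, and $H$ an arbitrarily small positive constant. They give $\cE_A\int|f|W\le e^{o(T)}$. By Markov's inequality, Lemmas \ref{ball} and \ref{det}, and \eqref{theta}, we get $\log\cP(A)\le-(I(E,0)-o(1))T^2$. It remains to let $\tau\to0$.

\section{The size of the constants}

\subsection*{The band}
Let $E=[-R,-\delta]\cup[\delta,R]$, $a=R+\delta$, $\alpha=\pi\delta/a$, and $\kappa=\frac a\pi\log\frac1{\cos\alpha}$. Let $G(\zeta)=\log|\zeta+\sqrt{\zeta^2-1}|$ be the Green function of $\CC\setminus[-1,1]$ with pole at infinity. Put
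$$
U(z)=\frac a\pi\,G\Bigl(\frac{\cos(\pi z/a)}{\cos\alpha}\Bigr),\qquad\psi(y)=U(iy).
$$
This is the potential of the classical Dolph--Chebyshev window. It is symmetric, subharmonic and $a$-periodic. It vanishes on $E+a\mathbb Z$, is harmonic elsewhere, and equals $|y|+\kappa+O(e^{-2\pi|y|/a})$. Hence its mean over a period is $|y|+\kappa$, and $\Delta U$ has mass $2a$ per period.

For fixed $\eta=\pi|y|/a$, the argument of $G$ runs over the ellipse with semi-axes $\cosh\eta/\cos\alpha$ and $\sinh\eta/\cos\alpha$. This ellipse lies inside the level curve of $G$ with the same major axis. So $U\le\psi$ and $U\in\cB$.

We check that $\psi_{E,0}=\psi$. Let $u\in\cB$ with $u\le0$ on $E$. The difference $d=u-U$ is bounded above and subharmonic in $\{|x|<a\}\setminus E$. Suppose that $m=\sup_yd(iy)>0$. We have $d\le m$ on the lines $x=\pm a$ and $d\le0$ on $E$. The harmonic measure of $E$ in this slit strip is at least $c\cos(\frac{\pi x}{2a})e^{-\pi|y|/(2a)}$, so
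$$
d(iy)\le m\bigl(1-ce^{-\pi|y|/(2a)}\bigr).
$$
Thus $m$ is approached only as $|y|\to\infty$. But $u(iy)-|y|$ is non-increasing in $|y|$, which then gives $d(iy)\ge m-O(e^{-2\pi|y|/a})$. These bounds are incompatible, so $\psi_{E,0}=\psi$.

Let $v=\psi-U$ for $|x|\le a$, and $v=0$ elsewhere. The function $\psi-v$ is subharmonic, since it dominates $U$ and equals $U$ on $x=\pm a$. Its Laplacian is carried by $E\cup\{v=0\}$, and $v=\psi(0)$ on $E$. Both $v$ and $\nabla v$ decay exponentially. Hence \eqref{minimal} applies, and cutoffs of $v$ form a minimizing sequence in \eqref{J}. Integrating by parts,
\begin{align*}
I(E,0)&=\frac1{4\pi}\Bigl(\int_Ev\,\Delta U+\iint v\psi''\Bigr)
=\frac a\pi\Bigl(\psi(0)+\int_0^\infty(\psi-y-\kappa)\psi''\,dy\Bigr)\\
&=\frac a\pi\Bigl(\kappa+\int_0^\infty(1-\psi'^2)\,dy\Bigr).
\end{align*}
Finally,
$$
\int_0^\infty(1-\psi'^2)\,dy=\frac a\pi\int_0^\infty\frac{\sin^2\alpha\,d\eta}{\sinh^2\eta+\sin^2\alpha}
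=\frac a\pi\Bigl(\frac\pi2-\alpha\Bigr)\tan\alpha.
$$
This proves \eqref{band} and completes the proof of Theorem \ref{exact}. Taking $\delta=1$ and $R=\frac32$, we get
$$
c_*\le\frac{25}4\Bigl(\log(1+\sqrt5)+\frac\pi{10}\tan\frac{2\pi}5\Bigr)<13.39.
$$

\subsection*{The inequality $c_*\ge2\pi$}
Fix $E=E_R$ and $V$, and write $J=J_{E,V}$. By Lemma \ref{det}, the comparison rule and \eqref{theta}, $J$ is non-decreasing on even convex $1$-Lipschitz functions. For $0<\ell\le1$, define $\cB_\ell$ by replacing $|y|$ with $\ell|y|$ in \eqref{class}. Let $u_\ell$ be the largest function of $\cB_\ell$ that is at most $V$ on $E$, and let $\psi_\ell(y)=u_\ell(iy)$. By maximality, $u_\ell=u[\psi_\ell]$, so it is continuous. Since $u_\ell\ge\ell|y|+\min V$, the measure $\psi_\ell''$ has mass $2\ell$.

We first show, by the method of moving planes, that
\begin{equation}\label{wet}
v_\ell:=\psi_\ell-u_\ell>0\quad\text{for }0<|x|<2.
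\end{equation}
Write $u(x,y)=u_\ell(x+iy)$, and let $0<b\le1$. In the strip $|x|\le b$, replace $u$ by $\max\{u(x,y),u(2b-|x|,y)\}$. The new function dominates $u$ and agrees with it on the lines $x=0,\pm b$. It is therefore subharmonic, belongs to $\cB_\ell$, and equals $u$ on $E$. By maximality,
\begin{equation}\label{reflect}
u(2b-x,y)\le u(x,y)\quad\text{for }0\le x\le b\le1.
\end{equation}

Let $H\ge u$ be the Poisson integral of $u$ in the strip $|x|<1$. It equals $\ell|y|+O(1)$. For $0<b<1$, the harmonic function $H(x,y)-H(2b-x,y)$ vanishes on $x=b$, and by \eqref{reflect} it is non-negative on $x=2b-1$. By the Phragm\'en--Lindel\"of principle, it is non-negative in between. So $H$ is non-increasing in $|x|$, and replacing $u$ by $H$ in the strip gives a function of $\cB_\ell$. Hence $u=H$ there.

Now $-\partial_xu$ is non-negative and harmonic for $0<x<1$. It is not identically zero, since $\psi_\ell$ is not affine, so it is positive. This proves \eqref{wet} for $0<|x|\le1$, and \eqref{reflect} with $b=1$ gives the rest.

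Next, for $s>0$,
\begin{equation}\label{increment}
J(\psi_\ell+s)\ge J(\psi_\ell)+\frac1{2\pi}\iint\min(v_\ell,s)\,\psi_\ell''.
\end{equation}
Indeed, let $\wt v_\theta$ be the minimizer from Section \ref{basic} for the profile $\psi_\ell+s+\theta y^2$. Then $(\wt v_\theta-s)_+$ is a competitor for $J(\psi_\ell)$, so
$$
J(\psi_\ell+s+\theta y^2)\ge J(\psi_\ell)+\frac1{2\pi}\iint\min(\wt v_\theta,s)\,\psi_\ell''.
$$
As $\theta\downarrow0$, the functions $u[\psi_\ell+s+\theta y^2]-s$ decrease to a subharmonic function that is at most $u[\psi_\ell]$. Thus $\lim\wt v_\theta\ge v_\ell$, and Fatou's lemma gives \eqref{increment}.

The function $k(z)=|\operatorname{Re}\sqrt{1-z^2}|$ is subharmonic and vanishes on $E$. It belongs to $\cB$, since
$$
2k(z)^2=|1-z^2|+1-x^2+y^2\le2(1+y^2)=2k(iy)^2.
$$
Hence $u_{\ell+s}\ge u_\ell+sk$ and $\psi_{\ell+s}\ge\psi_\ell+s$. By \eqref{wet} and \eqref{increment},
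$$
\liminf_{s\downarrow0}\frac{J(\psi_{\ell+s})-J(\psi_\ell)}s\ge\frac1{2\pi}\cdot4\cdot2\ell=\frac{4\ell}\pi.
$$
The function $\ell\mapsto J(\psi_\ell)$ is non-negative and non-decreasing, so integration gives $I(E,V)=J(\psi_1)\ge2/\pi$. Thus $c_*\ge2\pi$, and the proof of Theorem \ref{universal} is complete.

\end{document}
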